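\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\spnewtheorem*{remark*}{Remark}{\bfseries}{\rmfamily}

\newcommand{\Lh}{\mathbf{\Gamma}}
\newcommand{\cc}{^{\circ}}
\newcommand{\mm}{^{-}}
\newcommand{\ui}{[0,1]}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mea}{\mathcal{M}_{\Gamma}}
\newcommand{\Meac}{\mathcal{M}_{I}}
\newcommand{\PFG}{\mathbf{P}}
\newcommand{\Pfin}{\mathbf{P}_{\mathrm{fin}}}
\newcommand{\PrG}[1]{\mathbb{P}_{\geq #1}\,}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\NOdM}{Ne\v{s}et\v{r}il and Ossona de Mendez}
\renewcommand{\phi}{\varphi}
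\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A complete calculus for limits of finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Stone pairing of \NOdM{} embeds the finite structures in a space of measures. Gehrke, Jakl and Reggio refined this space to a Priestley space and gave a calculus which is complete for all of its points. They left open which points are limits of finite structures. We show that, over the monadic second-order theory of finite structures with built-in arithmetic, three further axiom schemes make their calculus complete for finite structures. This characterises the limits in every finite relational signature. For the classical, real-valued limits, first-order logic and two of the schemes suffice.

The arithmetic is needed. If the signature is not monadic, no recursively enumerable set of valid axioms characterises the limits over the first-order theory of finite structures, even with order and addition built in. On the other hand, we characterise the limits without any auxiliary relations for first-order logic without equality, and for first-order logic on words.
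\end{abstract}

\section{Introduction}

Every limit theory for finite objects comes with an inverse problem: which of the candidate limit objects are actually limits? We consider this problem for the \emph{structural limits} of \NOdM~\cite{NO2012}. For a finite $\sigma$-structure $A$ and a formula $\phi$ with free variables among $v_1,\dots,v_k$, their \emph{Stone pairing} is
\[
\SP{\phi,A}=\frac{|\phi(A)|}{|A|^k},\qquad\text{where }\ \phi(A)=\{\overline a\in A^k\mid A\models\phi(\overline a)\}.
\]
The map $A\mapsto\SP{-,A}$ places the finite $\sigma$-structures in the compact space of finitely additive probability measures on the Lindenbaum-Tarski algebra $\FO(\sigma)$. Problem~1 of~\cite{NO2016} asks for a characterisation of their closure.

Answers are known in special cases. For quantifier-free formulas they are provided by the theory of dense limits~\cite{LS2006,AC2014}. For a single unary function, an atomless measurable structure (a \emph{modeling}) is a limit precisely when it has the finite model property and satisfies a mass transport principle~\cite{NO2018}. For local properties of graphs of bounded degree, the sufficiency of mass transport was the Aldous-Lyons conjecture, which was refuted in~\cite{BCLV,BCV}.

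Gehrke, Jakl and Reggio~\cite{GJR2020,GJR2022} gave the problem a logical form. They replaced the unit interval by a Priestley space $\Lh$. Their main theorem states that the space of $\Lh$-valued measures on a distributive lattice $D$ is dual to a logic with operators ``with probability at least $q$'', presented by five axiom schemes over $D$. This is a completeness theorem for \emph{arbitrary} measures. In the conclusion of~\cite{GJR2020} they suggest that the closure of the finite structures might be obtained by taking for $D$ the formulas modulo the theory of finite structures. This is not quite enough: the average of two finite structures can give a sentence the value $\frac12$, which no limit does. The question is therefore which axioms have to be added.

\subsection*{Our contribution}

We strengthen the completeness theorem of~\cite{GJR2020} from arbitrary measures to finite structures. We add three schemes. The first, a weak form of mass transport, says that definable injections do not decrease probability. The second allows case distinctions on sentences. The third says that two disjoint sets of probabilities at least $q$ and $1-q$ cover everything. Call a finite structure \emph{arithmetic} if it has order, addition and multiplication built in.
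\begin{itemize}
\item Over the first-order theory of any class of arithmetic structures, the first two schemes characterise the real-valued limits of the class. Over its monadic second-order theory, the three schemes characterise the $\Lh$-valued limits, and the resulting calculus is sound and complete for the class (Theorems~\ref{t:main} and~\ref{t:complete}). Every finite structure has an arithmetic expansion, so this answers the closure questions of~\cite{NO2016} and~\cite{GJR2020} for every $\sigma$ (Corollary~\ref{c:closure}).
\item This answer goes through an expansion of the signature, and in general it has to. If $\sigma$ is not monadic, then no recursively enumerable set of valid axioms characterises either closure over the first-order theory of finite $\sigma$-structures. This remains true if order and addition are built in (Theorem~\ref{t:negative}).
\item For first-order logic without equality, and for first-order logic on words, we characterise the real-valued limits with no expansion (Theorems~\ref{t:eqfree} and~\ref{t:words}).
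\end{itemize}

The first result rests on the approximate counting of Ajtai~\cite{Ajtai} and the approximate prefix sums of Goldberg and Zwick~\cite{GZ}. We use them to show that, with arithmetic, an invariant measure with a complete theory is determined by that theory. The second result derives a non-approximable measure from an undecidability theorem, following the strategy of~\cite{BCLV}. As we do not bound degrees, a classical idea from probabilistic automata~\cite{Freivalds,CL} takes the place of the deep result of~\cite{BCV}.

\paragraph*{Outline of the paper.}
Section~\ref{s:prel} collects the results we use. Section~\ref{s:calculus} introduces the new axioms, and Section~\ref{s:counting} constructs the definable injections to which they are applied. The characterisation of limits and the completeness theorem are in Section~\ref{s:limits}. Section~\ref{s:negative} shows that multiplication cannot be dropped, and Section~\ref{s:intrinsic} treats equality-free logic and words.

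\section{Preliminaries}\label{s:prel}

\paragraph*{Notation.}
Signatures are finite and relational, and structures are non-empty. We write $\Fin(\sigma)$ for the class of finite $\sigma$-structures, and $[n]$ for $\{0,\dots,n-1\}$. The bounds of a distributive lattice are $\false$ and $\true$.

\subsection{Measures and their logic}

We recall what we need from~\cite{GJR2020}. The chain $\Lh$ consists of the elements $r\mm$ for $r\in(0,1]$ and $q\cc$ for $q\in\Q\cap\ui$, ordered by their real values and by $q\mm<q\cc$. Its topology is generated by the sets $\{x\mid x\geq q\cc\}$ and their complements. The map $\gamma\colon\Lh\to\ui$ forgets the superscript. It has a section $\iota$, which sends $r$ to $r\cc$ if $r$ is rational and to $r\mm$ otherwise.

Let $D$ be a distributive lattice. We use $\Phi,\Psi$ for lattice terms in the symbols $\PrG q a$, where $a\in D$ and $q\in\Q\cap\ui$, and call $\Phi\vdash\Psi$ a \emph{sequent}. A map $\mu\colon D\to\Lh$ satisfies $\PrG q a$ if $\mu(a)\geq q\cc$, and it satisfies $\Phi\vdash\Psi$ if it satisfies $\Psi$ or fails $\Phi$. For $q>1$ we read $\PrG q a$ as $\bot$. The basic axioms are the following.\footnote{In~\cite{GJR2020}, (L4) is stated only for $p+q-r\leq 1$. The remaining instances are sound, and they are needed to exclude the map sending all non-zero elements of the four-element Boolean algebra to $1\cc$.}
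\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item $\PrG q a\vdash\PrG p a$ if $p\leq q$
\item $\PrG p\false\vdash\bot$ if $p>0$, and $\top\vdash\PrG 0\false\wedge\PrG 1\true$
\item $\PrG q a\vdash\PrG q b$ if $a\leq b$
\item $\PrG p a\wedge\PrG q b\vdash\PrG{p+q-r}(a\vee b)\vee\PrG r(a\wedge b)$ if $0\leq p+q-r$
\item $\PrG{p+q-r}(a\vee b)\wedge\PrG r(a\wedge b)\vdash\PrG p a\vee\PrG q b$ if $0\leq p+q-r$
\end{enumerate}
The maps satisfying (L1)--(L5) are the \emph{$\Lh$-valued measures}. They form a closed subspace $\Mea(D)$ of $\Lh^D$. Let $\PFG(D)$ be the distributive lattice presented by the symbols $\PrG q a$ and these axioms.

\begin{theorem}[\cite{GJR2020}]\label{t:GJR}
The Priestley space dual to $\PFG(D)$ is $\Mea(D)$. In particular, the truth assignments to the symbols $\PrG q a$ which satisfy (L1)--(L5) are exactly those given by measures.
\end{theorem}

The finitely additive probability measures $D\to\ui$ form a closed subspace $\Meac(D)$ of $\ui^D$. Composition with $\gamma$ maps $\Mea(D)$ continuously onto $\Meac(D)$, and composition with $\iota$ is a section of this map~\cite{GJR2020}.

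\subsection{Formulas over a class of finite structures}

Let $\cL$ be first-order logic $\FO$ or monadic second-order logic $\MSO$, and let $\cC$ be a non-empty class of finite structures in a common signature. We write $\cL(\cC)$ for the Boolean algebra of $\cL$-formulas, with free variables among the individual variables $v_1,v_2,\dots$, modulo equivalence on $\cC$. A set or function depending on $A\in\cC$, and possibly on parameters, is \emph{definable} if one $\cL$-formula defines it in all members of $\cC$. A parameter-free definable subset of $A^k$ is identified with its formula in the variables $v_1,\dots,v_k$.

Each $A\in\cC$ gives a point $\SP{-,A}$ of $\Meac(\cL(\cC))$ and a point $\SP{-,A}\cc$ of $\Mea(\cL(\cC))$. In either space, the points in the closure of $\cC$ are the \emph{limits} of $\cC$. A sequent is \emph{valid in $\cC$} if $\SP{-,A}\cc$ satisfies it for all $A\in\cC$.

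\subsection{Arithmetic structures}

A structure is \emph{arithmetic} if its universe is some $[n]$ and its relations include $<$ and the graphs of $+$ and $\times$, restricted to $[n]$. Let $\Ar(\sigma)$ be the class of all $\sigma$-structures on the sets $[n]$, expanded by these three relations. For $k\geq1$ we put $N=n^k$ and identify $A^k$ with $[N]$ lexicographically. A number $c\leq N$ depending on $A$ is \emph{definable} if the segment $[c]$ is.

We use three known facts about first-order definability in arithmetic structures. Below, $M$ is a definable number bounded by a polynomial in $n$, and $X\subseteq[M]$ is definable. Both may depend on parameters.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item Addition, multiplication, exponentiation and binary digits are definable for polynomially bounded numbers, coded as tuples. See~\cite[Section~3]{Schweikardt}.
\item For each fixed $d$, the number $\min(|X|,\lceil\log_2 n\rceil^d)$ is definable. See~\cite{DLM}.
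\item There is a formula which is true whenever $|X|\geq\frac23M$ and false whenever $|X|\leq\frac13M$. This is due to Ajtai~\cite{Ajtai}.
\end{enumerate}
When constructing a definition we may assume that $n$ is large. Indeed, there are only finitely many smaller structures, and all their elements are definable.

\section{Axioms for finite structures}\label{s:calculus}

In this section we state the new axioms and compute the measure of a definable initial segment. For $\phi,\psi\in\cL(\cC)$, write $\phi\preceq\psi$ if there is a definable injection $\phi(A)\to\psi(A)$, where both sets are taken in the same power $A^k$. Consider the following schemes.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\PrG q\phi\vdash\PrG q\psi$ if $\phi\preceq\psi$
\item $\PrG q\phi\vdash\PrG q(\phi\wedge s)\vee\PrG q(\phi\wedge\neg s)$ if $s$ is a sentence
\item $\PrG q\phi\wedge\PrG{1-q}\psi\vdash\PrG 1\forall\overline v\,(\phi\vee\psi)$ if $\phi\wedge\psi=\false$
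\end{enumerate}
In (F3), $\overline v$ lists all the free variables. The three schemes are clearly valid in $\cC$. Once a formula for the injection is supplied, the side conditions of (F1) and (F3) are of the same kind as that of (L3): they state that some $\cL$-sentence holds throughout $\cC$. By Trakhtenbrot's theorem, a complete calculus for finite structures cannot in general do without non-effective side conditions.

\begin{definition}
A measure $m\in\Meac(\cL(\cC))$ is \emph{invariant} if $\phi\preceq\psi$ implies $m(\phi)\leq m(\psi)$. It is \emph{pure} if $m(s)\in\{0,1\}$ for every sentence $s$.
\end{definition}

If $m$ is pure and invariant, then $\iota\cdot m$ satisfies (F1) and (F2).

Suppose that $\mu\in\Mea(\cL(\cC))$ satisfies (F2), and let $T_\mu$ be the set of sentences $s$ with $\mu(s)=1\cc$. Taking $\phi=\true$ and $q=1$ shows that $T_\mu$ contains $s$ or $\neg s$, for each $s$. Since $\gamma\cdot\mu$ is additive, the other one has measure $0\cc$, and $T_\mu$ is an ultrafilter of sentences. We say that its members hold \emph{almost surely}. A second use of (F2) gives
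\begin{equation}\label{eq:restrict}
\mu(\phi\wedge s)=\mu(\phi)\qquad\text{for all $\phi$ and all $s\in T_\mu$.}
\end{equation}

Additivity of $\Lh$-valued measures is weak, as (L4) and (L5) do not in general determine the superscript of the measure of a disjoint union. For initial segments we can nevertheless recover the exact value.

\begin{lemma}\label{l:segments}
Let $\cC$ be a class of arithmetic structures, let $\mu\in\Mea(\cL(\cC))$ satisfy (F1) and (F2), let $c\leq N$ be definable, and let $q\in\Q\cap\ui$.
\begin{enumerate}
\item If $c\geq qN$ almost surely, then $\mu([c])\geq q\cc$.
\item If $c<qN$ almost surely, then $\mu([c])\leq q\cc$. The inequality is strict if $\mu$ also satisfies (F3).
\end{enumerate}
\end{lemma}
\begin{proof}
Translations are definable. So, by (F1), a definable interval of length $u$ has the same measure as $[u]$.

1. Call a rational $p\in(0,1]$ \emph{deficient} if $\mu([\lceil pN\rceil])<p\cc$. Let $p_1,p_2$ be deficient, possibly equal, and put $u_i=\lceil p_iN\rceil$. Let $U=[u_1]$, and let $V$ be the interval of length $u_2$ starting at $\min(u_1,N-u_2)$. Then $\mu(U)<p_1\cc$ and $\mu(V)<p_2\cc$. Moreover, $U\cup V=[\min(u_1+u_2,N)]$, and $U\cap V$ is an interval of length $\max(u_1+u_2-N,0)$.

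If $p_1+p_2\leq1$, then (L5) with $r=0$ gives $\mu(U\cup V)<(p_1+p_2)\cc$. As $U\cup V$ has length at least $\lceil(p_1+p_2)N\rceil$, the number $p_1+p_2$ is deficient. If $p_1+p_2>1$, then $U\cup V=[N]$, and (L5) with $r=p_1+p_2-1$ gives $\mu(U\cap V)<r\cc$. As $U\cap V$ has length at least $\lceil rN\rceil$, the number $r$ is deficient.

Thus the deficient numbers are closed under addition modulo $1$. Every rational has finite order modulo $1$, and $1$ is not deficient because $\mu([N])=1\cc$. Hence no number is deficient. The claim now follows from~\eqref{eq:restrict} and monotonicity.

2. The complement of $[c]$ is an interval of length $N-c$, so by part~1 its measure is at least $(1-q)\cc$. Hence $\gamma(\mu([c]))\leq q$, that is, $\mu([c])\leq q\cc$.

Now assume (F3), and suppose that $\mu([c])=q\cc$. Write $q=a/b$, and note that $q>0$. If $n=1$ almost surely, then $c=0$ almost surely, and $\mu([c])=0\cc$ by~\eqref{eq:restrict}. So $n\geq2$ almost surely. With $b$ additional dummy variables, the formula for $[c]$ defines $[c']\subseteq[N']$, where $c'=cn^b$ and $N'=Nn^b$. Almost surely $qN'-c'\geq n^b/b\geq1$, and then the interval $W=\{x\in[N']\mid x>c'\}$ has length at least $(1-q)N'$. By part~1, $\mu(W)\geq(1-q)\cc$. By (F3), almost surely $[c']\cup W=[N']$. This is absurd, since almost surely $c'$ is an element of $[N']$ lying in neither set.\qed
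\end{proof}

\section{Definable compaction}\label{s:counting}

To apply Lemma~\ref{l:segments} to an arbitrary definable set, we have to move that set definably into an initial segment of about the same size. Throughout this section $\cC$ is a class of arithmetic structures and $\ell=\lceil\log_2N\rceil$.

The constructions come from complexity theory, and we give them in the logical form that we need. The first is a sharper version of (A3), also due to Ajtai~\cite{Ajtai}. We derive it from (A3) by hashing, in the manner of~\cite{Stockmeyer}.

\begin{lemma}\label{l:estimate}
If $X\subseteq[N]$ is first-order definable with parameters, then so is some integer $e$ with $|X|\leq e\leq(1+\ell^{-3})|X|$, for large $n$.
\end{lemma}
\begin{proof}
Put $\eta=\ell^{-4}$ and $L=\ell^9$. If $|X|\leq L$, use (A2). Otherwise, let $p<2N$ be the least prime with $p\geq N$. For $0\leq u\leq p$ and $(a,b)\in[p]^2$, set
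\[
Y_u(a,b)=|\{x\in X\mid (ax+b)\bmod p<u\}|.
\]
For uniformly random $(a,b)$, the residues of $ax+b$ are uniform and pairwise independent. So $Y_u$ has mean $\lambda_u=u|X|/p$ and variance at most $\lambda_u$. The set $S_u=\{(a,b)\mid Y_u(a,b)\geq L\}$ is definable by (A2). By Chebyshev's inequality, its density in $[p]^2$ is at most $1/\ell$ if $\lambda_u\leq(1-\eta)L$, and at least $1-2/\ell$ if $\lambda_u\geq(1+\eta)L$.

Let $u$ be least such that the formula of (A3) is true of $S_u$. It exists and is positive, since $S_0=\emptyset$ and $S_p=[p]^2$. Then $\lambda_u>(1-\eta)L$ and $\lambda_u\leq\lambda_{u-1}+1<(1+2\eta)L$. As $|X|=p\lambda_u/u$ is an integer, $e=\lfloor(1+2\eta)Lp/u\rfloor$ satisfies $|X|\leq e\leq\frac{1+2\eta}{1-\eta}|X|$, which suffices.\qed
\end{proof}

Part~1 of the next proposition is a first-order form of the consistent approximate prefix sums of~\cite{GZ}. Part~2 is the block-counting argument of~\cite{Nep}.

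\begin{proposition}\label{p:compaction}
Let $X\subseteq[N]$ be definable.
\begin{enumerate}
\item If $\cL=\FO$ and $\epsilon>0$, there are a definable number $c\leq\min(N,(1+\epsilon)|X|)$ and a definable injection $X\to[c]$.
\item If $\cL=\MSO$, then $c=|X|$ is definable, and so is a bijection $X\to[c]$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. For a dyadic interval $I\subseteq[2^\ell]$ of length $2^h$, let $e(I)$ be the estimate of $|X\cap I|$ given by Lemma~\ref{l:estimate}, and put $w(I)=(\ell^2+h)\,e(I)$. If $I_0,I_1$ are the two halves of $I$, then
\begin{equation}\label{eq:super}
w(I_0)+w(I_1)\leq(\ell^2+h-1)(1+\ell^{-3})|X\cap I|\leq(\ell^2+h)|X\cap I|\leq w(I).
\end{equation}
For $x\leq2^\ell$, let $\rho(x)$ be the sum of $w(J)$ over the maximal dyadic intervals $J\subseteq[x]$. There are at most $\ell$ of these. If $x<y\leq 2^\ell$, then these intervals and $\{x\}$ are pairwise disjoint, and each lies in a maximal dyadic interval of $[y]$. Iterating~\eqref{eq:super} gives
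\[
\rho(x)+w(\{x\})\leq\rho(y).
\]
For $x\in X$ we have $w(\{x\})\geq\ell^2$. Hence $x\mapsto\lfloor\rho(x)/\ell^2\rfloor$ is strictly increasing on $X$, with values in $[c]$ for
\[
c=\lfloor\rho(2^\ell)/\ell^2\rfloor\leq(1+\ell^{-1})(1+\ell^{-3})|X|.
\]
This is at most $(1+\epsilon)|X|$ for large $n$. If $c>N$, use the inclusion $X\subseteq[N]$ instead.

It remains to define $\rho$. For large $n$ we have $\rho(x)<2^{2\ell}\leq\operatorname{lcm}(1,\dots,2\ell)$, so $\rho(x)$ is the least number with the correct residue modulo each $j\leq2\ell$. That residue is the residue of $\sum_J(w(J)\bmod j)$. This sum is the size of the definable set $\{(J,i)\mid i<w(J)\bmod j\}$, which has at most $2\ell^2$ elements. So it is definable by (A2).

2. Let $b=\lfloor\sqrt n\rfloor$. For large $n$ we have $N\leq b^{3k}$ and $(b+1)(\ell+1)\leq n$. A subset of $[n]$ can therefore code in binary a list of $b+1$ numbers, each at most $N$, and its entries are definable by (A1). We claim that, for each $j\leq3k$, the relation
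\[
y-x\leq b^j\quad\text{and}\quad|X\cap[x,y)|=z
\]
is definable. This is clear for $j=0$. For the inductive step, cut $[x,y)$ into $b$ consecutive pieces of length at most $b^{j-1}$, quantify existentially over the list of partial sums, and check its consecutive differences with the previous formula. The case $j=3k$ defines $|X|$ and the bijection $x\mapsto|X\cap[x]|$.\qed
\end{proof}

\section{Limits of finite structures and their logic}\label{s:limits}

We now combine the two previous sections.

\subsection{The closure of the Stone pairing}

\begin{theorem}\label{t:main}
Let $\cC$ be a class of arithmetic structures.
\begin{enumerate}
\item A measure in $\Meac(\FO(\cC))$ is a limit of $\cC$ iff it is pure and invariant.
\item A measure in $\Mea(\MSO(\cC))$ is a limit of $\cC$ iff it satisfies (F1)--(F3).
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are closed and hold on $\cC$, so they are necessary. Conversely, let $\mu$ satisfy (F1) and (F2). The filter $T_\mu$ is countable, and each of its members has a model in $\cC$. So there is a sequence $(A_i)$ in $\cC$ such that each sentence in $T_\mu$ holds in all but finitely many $A_i$. We show that this sequence has the required limit.

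1. Let $m$ be pure and invariant, and take $\mu=\iota\cdot m$. Fix a formula $\phi$, a real $\epsilon>0$, and a rational $q$ with $0\leq q<m(\phi)$. Apply Proposition~\ref{p:compaction}(1) to $X=\phi(A)$. By invariance, $m([c])\geq m(\phi)>q$. By Lemma~\ref{l:segments}(2), the sentence ``$c<qN$'' is not in $T_\mu$, so its negation is. Hence $\SP{\phi,A_i}\geq q/(1+\epsilon)$ for all large $i$. This proves that
\[
\liminf_i\,\SP{\phi,A_i}\geq m(\phi),
\]
which is trivial when $m(\phi)=0$. The same inequality for $\neg\phi$ shows that $\SP{\phi,A_i}$ converges to $m(\phi)$.

2. Let $\mu$ satisfy (F1)--(F3), and fix $\phi$ and $q$. By Proposition~\ref{p:compaction}(2) and (F1), we have $\mu(\phi)=\mu([c])$ for the definable number $c=|\phi(A)|$. If $c\geq qN$ almost surely, then $\mu(\phi)\geq q\cc$ by Lemma~\ref{l:segments}(1), and $\SP{\phi,A_i}\geq q$ for all large $i$. Otherwise $c<qN$ almost surely. Then $\mu(\phi)<q\cc$ by Lemma~\ref{l:segments}(2), and $\SP{\phi,A_i}<q$ for all large $i$. Thus $\SP{-,A_i}\cc$ eventually lies in each subbasic neighbourhood of $\mu$.\qed
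\end{proof}

For an arbitrary signature $\sigma$, a measure on $\cL(\Ar(\sigma))$ has a \emph{restriction} to $\FO(\sigma)$, obtained by composing with the homomorphism $\FO(\sigma)\to\cL(\Ar(\sigma))$.

\begin{corollary}\label{c:closure}
Let $\sigma$ be any signature.
\begin{enumerate}
\item The closure of $\Fin(\sigma)$ in $\Meac(\FO(\sigma))$ consists of the restrictions of the pure invariant measures on $\FO(\Ar(\sigma))$.
\item The closure of $\Fin(\sigma)$ in $\Mea(\FO(\sigma))$ consists of the restrictions of the measures on $\MSO(\Ar(\sigma))$ which satisfy (F1)--(F3).
\end{enumerate}
\end{corollary}
\begin{proof}
Restriction maps the Stone pairings of $\Ar(\sigma)$ onto those of $\Fin(\sigma)$. It is a continuous map between compact Hausdorff spaces, so it commutes with closure.\qed
\end{proof}

\subsection{Completeness}

Let $\Pfin(\cC)$ be the quotient of $\PFG(\MSO(\cC))$ by (F1)--(F3). For a rational $\epsilon>0$, let $\Phi^\epsilon$ be the result of replacing each threshold $q$ in $\Phi$ by $\max(q-\epsilon,0)$.

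\begin{theorem}\label{t:complete}
Let $\cC$ be a class of arithmetic structures.
\begin{enumerate}
\item The lattice $\Pfin(\cC)$ is dual to the closure of $\cC$ in $\Mea(\MSO(\cC))$. A sequent is derivable from (L1)--(L5) and (F1)--(F3) over $\MSO(\cC)$ iff it is valid in $\cC$.
\item Let $\Phi,\Psi$ be terms over $\FO(\cC)$. If $\Phi^\epsilon\vdash\Psi$ is valid in $\cC$, then $\Phi\vdash\Psi^\epsilon$ is derivable from (L1)--(L5), (F1) and (F2) over $\FO(\cC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:GJR} and Priestley duality, the quotient of $\PFG(D)$ by a set of sequents is dual to the subspace of measures satisfying them. A sequent is therefore derivable iff it holds on that subspace.

1. By Theorem~\ref{t:main}(2), the subspace is the closure of $\cC$. A sequent defines a clopen set, so it holds on the closure iff it holds on $\cC$.

2. Let $\mu$ satisfy (F1), (F2) and $\Phi$. Then $m=\gamma\cdot\mu$ is pure and invariant. By Theorem~\ref{t:main}(1), some $A\in\cC$ has $|\SP{\phi,A}-m(\phi)|<\epsilon$ for all $\phi$ occurring in $\Phi$ or $\Psi$. Lattice terms are monotone, so $A$ satisfies $\Phi^\epsilon$. Hence $A$ satisfies $\Psi$, and so $\mu$ satisfies $\Psi^\epsilon$.\qed
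\end{proof}

In particular, take $\cC=\Ar(\sigma)$. A sequent about first-order $\sigma$-formulas is derivable in the calculus of part~1 iff it holds in all finite $\sigma$-structures. The lattice dual to the closure of $\Fin(\sigma)$ in $\Mea(\FO(\sigma))$ is thus the sublattice of $\Pfin(\Ar(\sigma))$ generated by the $\PrG q\phi$ with $\phi\in\FO(\sigma)$.

The margin $\epsilon$ in part~2 cannot be removed, even with (F3).

\begin{proposition}\label{p:slack}
Let $P$ be a unary symbol and $\cC=\Ar(\{P\})$. The valid sequent
\[
\PrG{1/2}P(v_1)\wedge\PrG{1/2}\neg P(v_1)\ \vdash\ \PrG{1/4}(P(v_1)\wedge\neg P(v_2))
\]
is not derivable from (L1)--(L5) and (F1)--(F3) over $\FO(\cC)$.
\end{proposition}
\begin{proof}
Majority has no circuits of constant depth and polynomial size~\cite{FSS}. So for each $r$ there are $A_r,B_r\in\cC$ which agree on sentences of quantifier rank at most $r$, with $\SP{P(v_1),A_r}<\frac12<\SP{P(v_1),B_r}$. Let $m_r$ be the convex combination of their Stone pairings for which $m_r(P(v_1))=\frac12$. Since $t(1-t)$ is strictly concave, $\iota\cdot m_r$ fails the sequent. It satisfies (F1), (F3), and (F2) for sentences $s$ of rank at most $r$. Any cluster point of $(\iota\cdot m_r)$ satisfies all the axioms and fails the sequent.\qed
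\end{proof}

\section{The need for arithmetic}\label{s:negative}

One might hope to avoid the built-in relations by choosing better axioms. In this section we show that this is impossible. We start with a version of the undecidability of approximating the value of a probabilistic automaton~\cite{CL}. Its proof uses the equality test of Freivalds~\cite{Freivalds}.

For an $\MSO$-formula $\vartheta$ on words whose free variables are set variables, let $p_\vartheta(w)$ be the probability that $\vartheta$ holds in $w$ for independent, uniformly random sets of positions.

\begin{lemma}\label{l:gap}
From a two-counter machine one can compute a formula $\vartheta$ on binary words such that $\sup_wp_\vartheta(w)\geq\frac12$ if the machine halts from empty counters, and $\sup_wp_\vartheta(w)\leq\frac49$ otherwise.
\end{lemma}
\begin{proof}
We may use any finite alphabet, since letters can be coded by binary blocks of fixed length and all sets restricted to the first positions of the blocks. Each instruction changes at most one counter, by $\pm1$. A \emph{trace} is a word
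\[
s_0a^{x_0}b^{y_0}\,s_1a^{x_1}b^{y_1}\cdots s_ta^{x_t}b^{y_t}
\]
where $s_0$ is the initial state, $x_0=y_0=0$, $s_t$ is the halting state, and $s_{j+1}$ is the state entered from the configuration $(s_j,x_j,y_j)$. Traces form a regular language.

A trace is a halting computation iff both counters are updated correctly at every step. Each of these $2t$ conditions is an equation $|I|=|J|$. Here $I$ is the block of the counter in configuration $j$, together with the position of $s_j$ if the counter is incremented. Similarly, $J$ is its block in configuration $j+1$, together with the position of $s_{j+1}$ if it is decremented. The sets $I$ are pairwise disjoint, and so are the sets $J$.

We use four random sets $X_1,X_2,Y_1,Y_2$. Three further random sets, read at the positions of the states, give an independent fair coin to each equation and to each trace. Consider two events for a given trace.
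\begin{itemize}
\item[$F$:] For every equation, $I\subseteq X_1$ and $J\subseteq Y_1$.
\item[$G$:] For every equation, $I\subseteq X_1\cap X_2$ if its coin is heads, and $J\subseteq Y_1\cap Y_2$ if it is tails.
\end{itemize}
Their probabilities are
\[
\alpha=\prod2^{-|I|-|J|}\qquad\text{and}\qquad\beta=\prod\tfrac12\bigl(4^{-|I|}+4^{-|J|}\bigr).
\]
An equation with $|I|-|J|=d$ contributes the factor $\frac12(2^d+2^{-d})$ to $\beta/\alpha$. So $\alpha=\beta$ for a halting computation, and $\alpha\leq\frac45\beta$ for every other trace. Say that a trace \emph{accepts} if its coin is heads and $F$ holds, and \emph{rejects} if its coin is tails and $G$ holds.

Let $\vartheta$ say that the word is a list of traces, divided by separators, in which some trace accepts and no earlier trace rejects. Different traces behave independently. If the machine does not halt, the probability that the first decision is to accept is at most $\frac45$ of the probability that it is to reject. Hence $p_\vartheta\leq\frac49$. If the machine halts, a list of $j$ copies of its computation has $p_\vartheta=\frac12(1-(1-\alpha)^j)$, which tends to $\frac12$.\qed
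\end{proof}

\begin{theorem}\label{t:negative}
Suppose that $\sigma$ has a symbol of arity at least two. Let $\cC$ be $\Fin(\sigma)$, or the class of all $\sigma$-structures on the sets $[n]$ expanded by $<$, or by $<$ and $+$. Let $\Sigma$ be a recursively enumerable set of sequents about first-order formulas, all valid in $\cC$. Then there is a measure $\mu\in\Mea(\FO(\cC))$ satisfying $\Sigma$ and (F1)--(F3) such that the restriction of $\gamma\cdot\mu$ to $\FO(\sigma)$ is not a limit of $\Fin(\sigma)$. In particular, neither is the restriction of $\mu$.
\end{theorem}
\begin{proof}
We treat the given symbol $E$ as binary, by repeating its last argument, and interpret the other symbols of $\sigma$ as empty. For a binary word $w$ of length $l\geq1$, let $B_w\in\cC$ have universe $[2^l]$, identified with the power set of $[l]$ by binary expansion. Let $E$ consist of the pairs
\begin{itemize}
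\item $(\{i\},\{j\})$ with $i\leq j$,
\item $(\{i\},y)$ with $i\in y$ and $y$ not a singleton,
\item $(\emptyset,\{i\})$ with $w_i=1$.
\end{itemize}
Let $\cB$ be the class of these structures. The singletons are the loops of $E$. So the order of positions, the membership relation and the letters of $w$ are all first-order definable from $E$. We make three observations.

(a) The $\sigma$-reducts of the $B_w$ are, up to isomorphism, the finite models of a single $\sigma$-sentence $\chi$. It says that there are loops and that $E$ orders them linearly, that membership is extensional, that there is an empty set, that any loop can be added to any set, and that there are no tuples other than those of the three kinds above.

(b) The first-order theory of $\cB$ is decidable. Indeed, first-order formulas about $B_w$ translate effectively into $\MSO$-formulas about $w$, where addition is expressed by quantifying over the set of carries. The $\MSO$ theory of finite words is decidable~\cite{Buchi}.

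(c) Conversely, the formula $\vartheta$ of Lemma~\ref{l:gap} for a machine $K$ translates effectively into a first-order $\sigma$-formula $\phi_K$ with $\SP{\phi_K,B_w}=p_\vartheta(w)$ for all $w$.

Let $\Sigma_K$ be the propositional theory consisting of $\Sigma$, all instances of (L1)--(L5) and (F1)--(F3) over $\FO(\cB)$, and $\top\vdash\PrG{9/20}\phi_K$. By (b), it is recursively enumerable, uniformly in $K$. By propositional compactness, the set of machines $K$ for which $\Sigma_K$ is unsatisfiable is recursively enumerable. If $K$ halts, then by (c) some $B_w$ satisfies $\Sigma_K$. The set of non-halting machines is not recursively enumerable~\cite{Minsky}. So $\Sigma_K$ is satisfiable for some non-halting $K$.

By Theorem~\ref{t:GJR}, a model of this $\Sigma_K$ is a measure on $\FO(\cB)$. Let $\mu$ be its composite with the quotient $\FO(\cC)\to\FO(\cB)$. Then $\mu$ satisfies $\Sigma$ and (F1)--(F3), and $m=\gamma\cdot\mu$ has $m(\chi)=1$ and $m(\phi_K)\geq\frac9{20}>\frac49$. By (a) and (c), every finite model $A$ of $\chi$ has $\SP{\phi_K,A}\leq\frac49$. So the restriction of $m$ is not a limit.\qed
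\end{proof}

The theorem also covers non-linear axioms. Suppose that an inequality $g(m(\phi_1),\dots,m(\phi_d))\geq0$ holds on $\cC$, where $g$ is a polynomial with rational coefficients. It is enforced on $m=\gamma\cdot\mu$ by the valid sequents $\bigwedge_i\PrG{p_i}\phi_i\vdash\bigvee_i\PrG{q_i}\phi_i$, one for each rational box $\prod_i[p_i,q_i]$ on which $g$ is negative, and these can be enumerated. An example is the requirement that $m$ be \emph{symmetric}, i.e.\ unchanged by permutations of the variables. Another is that $m$ be \emph{multiplicative}, i.e.\ that $m(\phi\wedge\psi)=m(\phi)m(\psi)$ whenever $\phi$ and $\psi$ share no free variable. Note that multiplicative measures are pure.

\begin{remark*}
For $\cC=\Fin(\sigma)$ and real-valued limits, the hypothesis on $\sigma$ is necessary. Let $\sigma$ be monadic, and call the atoms generated by its predicates \emph{cells}. Require $m$ to be symmetric and multiplicative, and to satisfy $m(s_A)(m(\phi)-\SP{\phi,A})=0$, where the sentence $s_A$ describes the finite structure $A$. Require further that ``$|A|\geq n$ and $v_1=v_2$'' has measure at most $1/n$ and, for each cell $C$, that ``$|A|\geq n$, $|C|\leq j$ and $v_1\in C$'' has measure at most $j/n$. By quantifier elimination, such an $m$ either comes from a finite structure, or is determined by the sizes of the cells and a probability distribution on the infinite ones. All such data are realised by limits.
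\end{remark*}

\section{Limits without auxiliary relations}\label{s:intrinsic}

We end with two settings in which the limits have an intrinsic description. Both proofs start with the sampling argument familiar from dense graph limits~\cite{LS2006}.

Under a measure $m$, finitely many formulas generate a finite probability space, so we may regard formulas as $\{0,1\}$-valued random variables. If formulas are taken modulo equivalence on $\cC$, then every event of positive probability is realised by some assignment in some member of $\cC$.

\begin{lemma}\label{l:sampling}
Let $m$ be symmetric and multiplicative, and let $f(v_1,\dots,v_k)$ be a convex combination of formulas. Let $U_nf$ be the average of $f(v_{i_1},\dots,v_{i_k})$ over all tuples of distinct indices in $\{1,\dots,n\}$. Then $U_nf$ has the same mean as $f$, and variance at most $k^2/n$.
\end{lemma}
\begin{proof}
The means agree by symmetry. By multiplicativity, terms with disjoint sets of indices are uncorrelated. The other pairs of terms form a fraction at most $k^2/n$ of all pairs, and have covariance at most $1$.\qed
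\end{proof}

\subsection{Logic without equality}

\begin{theorem}\label{t:eqfree}
Let $\sigma$ be any signature, and let $D\subseteq\FO(\Fin(\sigma))$ be the subalgebra of formulas without equality. A measure $m\in\Meac(D)$ is a limit of $\Fin(\sigma)$ iff it is symmetric and multiplicative.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, fix $\epsilon>0$ and $\phi_1,\dots,\phi_d\in D$ in the variables $v_1,\dots,v_k$. By Lemma~\ref{l:sampling} and Chebyshev's inequality, for large $n$ the event that $|U_n\phi_j-m(\phi_j)|<\epsilon$ for all $j$ has positive probability. So it is realised by elements $a_1,\dots,a_n$ of a finite structure $A$.

Form $A_t$ by adding $t$ new elements for each $i\leq n$. Let $\pi\colon A_t\to A$ fix $A$ and send the new elements for $i$ to $a_i$, and give $A_t$ the preimages under $\pi$ of the relations of $A$. As $\pi$ is surjective, induction on formulas shows that $\phi(A_t)$ is the preimage of $\phi(A)$ for every equality-free $\phi$. Hence, as $t\to\infty$, the value $\SP{\phi_j,A_t}$ tends to the average of $\phi_j(a_{i_1},\dots,a_{i_k})$ over all tuples of indices. This average is within $\epsilon+k^2/n$ of $m(\phi_j)$.\qed
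\end{proof}

\subsection{Logic on words}

Let $\cW$ be the class of non-empty finite words over a finite alphabet, with the order and the letter predicates.

\begin{theorem}\label{t:words}
A measure $m\in\Meac(\FO(\cW))$ is a limit of $\cW$ iff it is invariant and multiplicative.
\end{theorem}
\begin{proof}
Necessity is clear. Let $m$ be invariant and multiplicative, hence also symmetric and pure. Fix $\epsilon>0$ and formulas $\phi_1,\dots,\phi_d$ in the variables $v_1,\dots,v_k$. The cyclic successor $S$ is a definable permutation. So, for each $L$, the random variable
\[
f_j=L^{-k}\sum_{t_1,\dots,t_k\in[L]}\phi_j(S^{t_1}v_1,\dots,S^{t_k}v_k)
\]
has mean $m(\phi_j)$. If the sentence describing some word $w$ has measure $1$, then taking $L=|w|$ gives $m(\phi_j)=\SP{\phi_j,w}$, and we are done.

Otherwise, every lower bound on the length holds with probability $1$. The events $v_2=S^tv_1$, for $t\in\mathbb Z$, then have equal measures and null pairwise intersections, so they are null. The same applies to the events that $S^tv_1$ is the first position. Hence, with probability $1$, the \emph{windows} $\{v_i,Sv_i,\dots,S^{L-1}v_i\}$ for $i\leq n$ are pairwise disjoint intervals. Apply Lemma~\ref{l:sampling} to the $f_j$. For large $n$ we obtain a finite word $w$ with $n$ disjoint windows of length $L$ such that, for each $j$, random positions from $k$ random distinct windows satisfy $\phi_j$ with probability within $\epsilon$ of $m(\phi_j)$.

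We now pump the windows until they fill most of the word. Let $r$ bound the quantifier ranks of the $\phi_j$, and let $h$ be the morphism onto the finite monoid $M$ of words modulo equivalence in rank $r$. By the composition lemma for words (see~\cite[Chapter~3]{Libkin}), the truth of $\phi_j$ at $k$ distinct positions depends only on their order, their letters, and the images under $h$ of the $k+1$ factors they delimit.

Give each cut $u=u'u''$ of a window $u$ the colour $(h(u'),h(u''))$. Call a factor between two cuts of the same colour a \emph{loop}. Starting from the left, alternately jump to the last cut of the current colour and advance by one letter. This splits the window into loops and fewer than $|M|^2$ single letters. Let $w_t$ be obtained from $w$ by replacing each of these loops $y$ by $y^t$, in every window.

If $u=xyz$ with $y$ a loop, then $h(xy)=h(x)$ and $h(yz)=h(z)$. By induction from the left and from the right, pumping preserves the image of each window, and each copy of a position has a prefix and a suffix in its window with the same images as the original. So positions of $w_t$ in distinct windows satisfy $\phi_j$ iff their originals do.

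As $t\to\infty$, the original of a random position of $w_t$ becomes uniformly distributed on the loops. This distribution is within total variation distance $|M|^2/L$ of the uniform one on the union of the windows. Moreover, $k$ independent points of that union lie in distinct windows with probability at least $1-k^2/n$. Therefore
\[
\limsup_t\,|\SP{\phi_j,w_t}-m(\phi_j)|\leq\epsilon+k|M|^2/L+k^2/n.
\]
As $M$ does not depend on $L$ or $n$, the bound can be made arbitrarily small.\qed
\end{proof}

\section*{Conclusion}

The limits of finite structures are the restrictions of those measures on the theory of finite arithmetic structures which satisfy a few counting principles. This confirms the expectation of~\cite{GJR2020} in an amended form. By Theorem~\ref{t:negative}, no amendment by recursively enumerable axioms alone could succeed.

A second expectation in the conclusion of~\cite{GJR2020} is that the measures occurring in the zero-one law converge over $\Lh$. This fails as soon as there is a binary symbol $E$. The proportion of $n$-element structures in which $E$ is not the graph of a fixed-point-free involution equals $1$ for odd $n$ and is less than $1$ for even $n$, while $\{1\cc\}$ is clopen in $\Lh$.

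We leave one case open. Our exact calculus uses monadic second-order logic, in which counting is definable over arithmetic structures, and Proposition~\ref{p:slack} shows that the same axioms do not suffice over first-order logic. We do not know whether some other recursively enumerable set of valid sequents characterises the $\Lh$-valued limits over $\FO(\Ar(\sigma))$.

\begin{thebibliography}{99}

\bibitem{Ajtai}
Ajtai, M.: Approximate counting with uniform constant-depth circuits. In: Advances in Computational Complexity Theory, DIMACS Series, vol.~13, pp. 1--20. AMS (1993)

\bibitem{AC2014}
Aroskar, A., Cummings, J.: Limits, regularity and removal for finite structures (2014), arXiv:1412.8084

\bibitem{BCLV}
Bowen, L., Chapman, M., Lubotzky, A., Vidick, T.: The Aldous--Lyons conjecture I: Subgroup tests, arXiv:2408.00110

\bibitem{BCV}
Bowen, L., Chapman, M., Vidick, T.: The Aldous--Lyons conjecture II: Undecidability, arXiv:2501.00173

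\bibitem{Buchi}
B\"uchi, J.R.: Weak second-order arithmetic and finite automata. Z. Math. Logik Grundlagen Math. \textbf{6}, 66--92 (1960)

\bibitem{CL}
Condon, A., Lipton, R.J.: On the complexity of space bounded interactive proofs. In: FOCS. pp. 462--467 (1989)

\bibitem{DLM}
Durand, A., Lautemann, C., More, M.: A simple proof of the polylog counting ability of first-order logic. SIGACT News \textbf{38}(4) (2007)

\bibitem{Freivalds}
Freivalds, R.: Probabilistic two-way machines. In: MFCS, LNCS, vol.~118, pp. 33--45. Springer (1981)

\bibitem{FSS}
Furst, M., Saxe, J.B., Sipser, M.: Parity, circuits, and the polynomial-time hierarchy. Math. Systems Theory \textbf{17}, 13--27 (1984)

\bibitem{GJR2020}
Gehrke, M., Jakl, T., Reggio, L.: A duality theoretic view on limits of finite structures. In: FoSSaCS. pp. 299--318 (2020), arXiv:1907.04036

\bibitem{GJR2022}
Gehrke, M., Jakl, T., Reggio, L.: A duality theoretic view on limits of finite structures: Extended version. Log. Methods Comput. Sci. \textbf{18}(1), article 16 (2022)

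\bibitem{GZ}
Goldberg, T., Zwick, U.: Optimal deterministic approximate parallel prefix sums and their applications. In: Third Israel Symposium on the Theory of Computing and Systems. pp. 220--228 (1995)

\bibitem{Libkin}
Libkin, L.: Elements of Finite Model Theory. Springer (2004)

\bibitem{LS2006}
Lov\'asz, L., Szegedy, B.: Limits of dense graph sequences. J. Combin. Theory Ser. B \textbf{96}, 933--957 (2006)

\bibitem{Minsky}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{Nep}
Nepomnja\v{s}\v{c}i\u{\i}, V.A.: Rudimentary predicates and Turing calculations. Soviet Math. Dokl. \textbf{11}, 1462--1465 (1970)

\bibitem{NO2012}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: A model theory approach to structural limits. Comment. Math. Univ. Carolin. \textbf{53}(4), 581--603 (2012)

\bibitem{NO2016}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: First-order limits, an analytical perspective. European J. Combin. \textbf{52}, 368--388 (2016)

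\bibitem{NO2018}
Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Approximations of mappings (2018), arXiv:1805.04834

\bibitem{Schweikardt}
Schweikardt, N.: Arithmetic, first-order logic, and counting quantifiers. ACM Trans. Comput. Log. \textbf{6}(3), 634--671 (2005), arXiv:cs/0211022

\bibitem{Stockmeyer}
Stockmeyer, L.: The complexity of approximate counting. In: STOC. pp. 118--126 (1983)

\end{thebibliography}
\end{document}
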